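# Chaotic extreme bursts, power-law tails and a damping threshold for the pulse-shaped explosion in the mixed Rayleigh–Liénard oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the parametrically and externally driven Rayleigh–Liénard oscillator in which Kaviya, Suresh and Chandrasekar found extreme events numerically. We prove that every oscillator of this class with nonzero quadratic damping is chaotic when the driving is slow, the force and linear damping are weak, and the stiffness nearly vanishes once per cycle. Bursts of arbitrarily large relative size occur in any prescribed set of cycles, and the entropy per cycle diverges in the slow limit. When the nonlinear damping is also weak, we show that the burst depths of random initial states converge to an explicit Markov process, whose extreme bursts obey a Poisson law. Finally, we obtain the critical linear damping of this process in closed form. In a range below it, and without cubic damping, the depths have a power-law tail whose exponent is given by a Legendre function.

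**Keywords.** Rayleigh–Liénard model – Pulse-shaped explosion – Extreme events – Topological horseshoe – Power-law tail

## 1 Introduction

An oscillator is said to burst when episodes of large motion alternate with long stretches of small motion. In slowly driven systems, bursting is usually explained by freezing the drive and following the attractors of the frozen system. Han, Bi and Kurths [1] found that these attractors can develop a narrow peak where the stiffness almost vanishes, and called this a pulse-shaped explosion. The effect has since been reported in several other oscillators [2,3].

Extreme events (EE) are rare, recurrent excursions far beyond the usual range of a signal [4]. They have been observed in forced Liénard systems [5,6]. Kaviya, Suresh and Chandrasekar [7] connected the two subjects. Their simulations of a mixed Rayleigh–Liénard oscillator show chaotic bursts at the pulses, a long-tailed amplitude distribution and Poisson-like intervals between events. The events disappear under sufficient linear damping.

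To our knowledge, none of these observations has been proved. A Melnikov criterion is available for a related Rayleigh–Liénard model [8], but that method needs a saddle, and the frozen system of [7] has none. Heavy tails have been derived approximately for the Mathieu equation with random excitation [9], whereas the drive here is deterministic.

In the present paper, we prove versions of these findings in the slow-driving limit and obtain the laws behind them. Theorem 1 gives chaos with any number of symbols, and bursts exceeding the mean by any number of standard deviations. It allows arbitrary nonlinear coefficients with nonzero quadratic damping, including those of [7]. Theorems 2 and 3 derive the Poisson law when the nonlinear damping is weak. Theorem 4 gives the critical damping and the tail exponent in the same regime. All the results are asymptotic, and they do not certify the particular frequencies simulated in [7].

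Several ideas are borrowed. Horseshoes made of orbits that follow repelling slow branches are known for the forced van der Pol equation [10], and Moser [11] obtained symbolic dynamics from oppositely wound spirals. Kofman, Linde and Starobinsky [12] described parametric resonance as repeated parabolic scattering with random phases. Phase randomization by a large twist is treated rigorously for the standard map in [13]. The tail analysis uses the Kesten–Goldie theory [14–16].

Section 2 introduces the model and reduces it to a map. Section 3 constructs the chaotic bursts, and Sect. 4 derives the statistics. Section 5 treats linear damping, and Sect. 6 concludes.

## 2 Model equation

The oscillator of [7] is

$$\ddot x-\alpha x\dot x+\beta\dot x^3+\xi\dot x+[1-\mu\cos(\omega_1t)](x+\gamma x^3)=F\cos(\omega_2t).\tag{1}$$

We assume $\beta,\gamma,\xi\ge0$ and $0<\mu\le1$, and write $n=\omega_1/\omega_2$. The main example in [7] has $\alpha=-0.25$, $\beta=0.05$, $\gamma=0.1$, $\mu=0.99$, $F=0.08$, $\omega_1=0.2$ and $n=5$.

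The stiffness is smallest at $t_j=2\pi j/\omega_1$, which we call *pulse* $j$. *Gap* $j$ is the time between pulses $j$ and $j+1$. The *window* and the *depth* of pulse $j$ are

$$I_j=[t_j-\pi/\omega_1,\ t_j+\pi/\omega_1],\qquad P_j=-\min_{I_j}x .$$

Put $\nu=\omega_1\sqrt{\mu/2}$, $\varepsilon=\omega_1/(2\sqrt\nu)$, $s=\sqrt\nu\,t$ and $x=\lambda X$, where the scale $\lambda$ is chosen later. Equation (1) becomes exactly

$$X''+aXX'+\varepsilon^2bX'^3+\varepsilon dX'+K(X+\varepsilon cX^3)=f\cos(2\varepsilon s/n),\tag{2}$$

where $K=\kappa+\varepsilon^{-2}\sin^2\varepsilon s$ and

$$\kappa=\frac{1-\mu}{\nu},\quad a=-\frac{\alpha\lambda}{\sqrt\nu},\quad b=\frac{\beta\lambda^2\sqrt\nu}{\varepsilon^2},\quad c=\frac{\gamma\lambda^2}{\varepsilon},\quad d=\frac{2\xi}{\omega_1},\quad f=\frac{F}{\lambda\nu}.$$

Unless stated otherwise, constants are uniform when these six parameters and $1/n$ stay bounded.

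Measure $s$ from pulse $j$ and let $\varepsilon\to0$. On bounded intervals, (2) tends to the *pulse equation*

$$X''+aXX'+KX=g,\qquad K=\kappa+s^2,\tag{3}$$

with $g=f_j:=f\cos(2\pi j/n)$. For either equation, define

$$\Omega=\sqrt K,\qquad \psi=\int_0^s\Omega,\qquad Z=\Omega^{1/2}X+i\,\Omega^{-1/2}X',\qquad z=Ze^{i\psi}.$$

In the gaps, $z$ follows the averaged equation

$$\frac{d\zeta}{d\tau}=-\Big[\frac d2+\frac38(b\sin\tau+ic)|\zeta|^2\Big]\zeta,\qquad \tau=\varepsilon s\in[0,\pi].\tag{4}$$

**Lemma 1.** *For each $R$ there are constants $S_R$ and $C_R$ with the following properties.*

*(a) If a solution of (3) has $|z|\le R$ at some point of $[S_R,\infty)$, then it exists on that interval, $z$ has a limit $z_+$, and $|z(s)-z_+|\le C_R/s$ there. The same holds at $-\infty$, with a limit $z_-$.*

*(b) Let $\zeta$ solve (4) with $|\zeta|\le R$, and let $S\ge S_R$ and $\varepsilon,\delta\le1/S_R$. If a solution of (2) has $|z(s)-\zeta(\varepsilon s)|\le\delta$ at one point of $[S,\pi/\varepsilon-S]$, then on the whole interval*

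$$|z(s)-\zeta(\varepsilon s)|\le C_R(\delta+\varepsilon+1/S).$$

*Proof.* With $Z=p+iq$,

$$z'=e^{i\psi}\Big[\frac{\Omega'}{2\Omega}\bar Z+\frac{i}{\sqrt\Omega}\Big(f\cos\frac{2\varepsilon s}{n}-apq\Big)-i\varepsilon(\varepsilon\Omega bq^3+dq+cp^3)\Big].$$

For (3), put $\varepsilon=0$ and replace $f$ by $g$. The phase of the cosine plays no role below, so the proof covers every gap. The right side equals $\sum_{|m|\le4}A_me^{im\psi}$, where the $A_m$ are polynomials in $z,\bar z$ and

$$A_0=-\varepsilon\big[\tfrac d2+\tfrac38(\varepsilon\Omega b+ic)|z|^2\big]z .$$

Let $\Delta\ge1$ be the distance from $s$ to the nearest pulse. Then $\Omega\asymp\Delta$, $|\Omega'|\le1$, $|\Omega''|\le2/\Omega$ and $\varepsilon\le\pi/(2\Delta)$. The coefficients of the $A_m$ are therefore $O(\Delta^{-1/2})$, and their $s$-derivatives are $O(\Delta^{-3/2})$. Set

$$\hat z=z-\sum_{m\ne0}\frac{A_me^{im\psi}}{im\Omega}.$$

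While $|z|\le R+1$, we have $\hat z-z=O(\Delta^{-3/2})$ and $\hat z'=A_0(s,\hat z)+O(\Delta^{-2})$.

In case (a), $A_0=0$ and we integrate. In case (b), we use $|\varepsilon\Omega-\sin\varepsilon s|\le\varepsilon\sqrt\kappa$ and Gronwall's inequality, with a Lipschitz constant $O(\varepsilon)$ over a time $\pi/\varepsilon$. For large $S_R$, the resulting bounds keep $|z|<R+1$. ∎

By (a), the data for which $z_+$ exists form an open set, and the convergence is locally uniform on it. Hence $z_+$ is continuous in the data and the parameters.

Equation (4) is explicitly solvable. Put

$$\rho=e^{-\pi d/2}=e^{-\pi\xi/\omega_1},\qquad B(\tau)=\frac{3b}4\int_0^\tau e^{-dy}\sin y\,dy,\qquad B=B(\pi).$$

The map $\zeta(0)\mapsto\zeta(\pi)$ is

$$T(z)=\frac{\rho\,z\,e^{-ic\chi(|z|^2)}}{\sqrt{1+B|z|^2}},\qquad \chi(J)=\frac38\int_0^\pi\frac{Je^{-d\tau}}{1+B(\tau)J}\,d\tau,\tag{5}$$

and $\chi'>0$. With $\theta=\psi(\pi/\varepsilon)$, an outgoing amplitude $z_+$ thus reaches the next pulse as $z_-=e^{-i\theta}T(z_+)+o(1)$.

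## 3 Emergence of chaotic and extreme bursting patterns

We consider drives satisfying

$$1-\mu\le D\omega_1,\qquad |F|\le D\omega_1^{3/2},\qquad \xi\le D\omega_1,\qquad 0<\omega_2\le D\omega_1 .\tag{6}$$

The main example of [7] meets these inequalities with $D=1$.

**Theorem 1.** *Fix $\alpha\ne0$, $\beta,\gamma\ge0$ and $D>0$. There are constants $0<m_1<M_1<m_2<M_2<\cdots$, tending to infinity, such that for every $\ell\ge2$ the following holds for all sufficiently small $\omega_1$ and all drives satisfying (6).*

*For every sequence $(e_j)\in\{1,\dots,\ell\}^{\mathbb Z}$, Eq. (1) has a solution on $\mathbb R$ such that, for all $j$,*

$$m_k\sqrt{\omega_1}\le P_j\le\max_{I_j}|x|\le M_k\sqrt{\omega_1},\qquad k=\max(e_{j-1},e_j).\tag{7}$$

*If $n$ is an integer, the time-$2\pi/\omega_2$ map has a compact invariant set that factors onto the $n$th power of the full shift on $\ell$ symbols. Its topological entropy is at least $n\log\ell$.*

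Each gap can thus be assigned its own level. A high level produces a burst that opens and closes with a large spike.

To compare with the threshold test of [7], let $\langle P\rangle$ and $\sigma$ be the time average and standard deviation of the $P_j$. We use one minimum per pulse, so that the many shallow minima in the gaps do not dilute the statistics.

**Corollary.** *Let $n$ be an integer and $N\ge1$. For all sufficiently small $\omega_1$, this invariant set carries an ergodic measure with a positive Lyapunov exponent, whose typical solutions have recurrent bursts of depth greater than $\langle P\rangle+N\sigma$. These bursts are more than $N$ times deeper than all other pulses. The intervals between them are independent and geometrically distributed.*

For the proofs, take $\lambda=-\sqrt\nu/\alpha$. Then $a=1$ and $b,c=O(\varepsilon)$, while $\kappa,d,f,1/n$ are bounded. With $W=X'+K$, the pulse equation reads

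$$X'=W-K,\qquad W'=-XW+2s+g.\tag{8}$$

When $|X|$ is large, there is a slow branch near $W=0$ along which $X'\approx-K$. It repels for $X<0$ and attracts for $X>0$. The solutions we use drift down the repelling part, jump to the attracting part, and drift back.

Let $G(s)=\kappa s+s^3/3$. For $u,v\ge v_0$, with $v_0$ a large constant, define $A$ and $s_0$ by

$$A=\tfrac34\big(G(v)+G(u)\big),\qquad G(s_0)=\tfrac34\big(G(v)-G(u)\big).$$

Let $X_{u,v}$ solve (8) with $X(s_0)=0$ and $W(s_0)=A^2/2$. The reflection $X(s)\mapsto-X(-s)$, $g\mapsto-g$ preserves (3) and exchanges $u$ and $v$. It is therefore enough to study $s\ge s_0$.

**Lemma 2.** *The solution $X_{u,v}$ exists on $[s_0,v]$, where it is nonnegative and has maximum $A+O(1)$. Moreover,*

$$0\le X(v)\le G(v),\qquad 0\le W(v)\le1.\tag{9}$$

*Proof.* We have $-u<s_0\le v-2$. On $[-u,v]$, $K=O(A^{2/3})$ and $2s+g=O(A^{1/3})$.

*The jump.* Put $s_1=s_0+A^{-2/3}$. By (8), $(X^2+2W)'=2(2s+g-KX)$. On $[s_0,s_1]$, as long as $|X|\le2A$, this gives $X^2+2W=A^2+O(A)$, and so

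$$X'=\tfrac12(A^2-X^2)+O(A).$$

By comparison, $X$ lies between the two functions $A_\pm\tanh\big(A_\pm(s-s_0)/2\big)$, where $A_\pm=A\pm C$. Hence $0\le X\le A+C$ on the whole interval, $X(s_1)=A+O(1)$, and $\int_{s_0}^{s_1}X\ge A^{1/3}/2$. Variation of constants in (8) gives

$$|W(s_1)|\le A^2e^{-A^{1/3}/2}+O(A^{-1/3})\le1 .$$

*The drift.* Let $\bar X(s)=\frac32G(v)-G(s)$. Then $\bar X(s_1)=A+O(1)$ and $(X-\bar X)'=W$. Also $\bar X\ge(v^2+s^2)^{3/2}/C$ for $s\le v$. As long as $X\ge\bar X/2$, the function

$$\bar W=e^{-(s-s_1)}+\frac{C_1}{v^2+s^2}$$

satisfies $\bar W'+X\bar W\ge|2s+g|$, if $C_1$ and then $v_0$ are large. Thus $|W|\le\bar W$, and integration gives $X-\bar X=O(1)$. The condition $X\ge\bar X/2$ therefore persists up to $s=v$.

This proves everything except $W(v)\ge0$. On $[v-1,v]$ we have $2s+g\ge1$, $|W|\le2$ and $v^3/12\le X\le v^3$. Consequently

$$W(v)\ge-2e^{-v^3/12}+\int_0^1e^{-v^3y}\,dy>0.\qquad∎$$

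**Lemma 3.** *Every solution of (8) satisfying (9) at some $v\ge v_0$ exists on $[v,\infty)$ and has an outgoing amplitude $z_+$.*

*Proof.* Here constants may depend on the solution. Since $2s+g>0$, we have $W>0$ for $s>v$. Put $w=\log(W/K)$, so that

$$X'=K(e^w-1),\qquad w'=-X+\frac{(2s+g)e^{-w}-2s}{K}.$$

The energy $E=\frac12X^2+K(e^w-1-w)$ satisfies

$$E'=g(1-e^{-w})-2s(e^{-w}-1+w)\le g-2s\log\Big(1+\frac g{2s}\Big)\le\frac{g^2}{2s},$$

where the first inequality comes from maximizing over $w$. The solution is therefore global, and $E=O(\log s)$. It follows that $w\to0$, $X=O(E^{1/2})$ and $w=O(E^{1/2}/s)$.

Write $\simeq$ for equality up to $O\big((E+E^{3/2})/s+E^{1/2}/s^2\big)$. Taylor expansion in $w$ gives

$$E\simeq\tfrac12(X^2+Kw^2),\quad sE'\simeq gsw-Kw^2,\quad (Xw)'\simeq Kw^2-X^2,\quad (X/s)'\simeq sw .$$

Hence $V=sE+\frac12Xw-gX/s$ has $V'\simeq0$. Since $V=sE+o(1)$, we obtain

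$$|V'|\le C(1+|V|)\,s^{-2}\log s .$$

So $V$ is bounded, and so is $|z|^2=O(sE)$. Lemma 1(a) applies. ∎

The next lemma shows that $v$ controls the outgoing oscillation and $u$ the incoming one, each uniformly in the other parameter.

**Lemma 4.** *The amplitudes of $X_{u,v}$ have the form*

$$z_+=R_+e^{i\Phi_+},\qquad z_-=-R_-e^{-i\Phi_-},$$

*with $R_\pm,\Phi_\pm$ continuous in $(u,v)$. Uniformly in $u$, both $R_+$ and $\Phi_+$ tend to $+\infty$ with $v$, and $R_+$, $\Phi_+$ and $\sup_{s\ge v}|X|$ are bounded for bounded $v$. The same holds on the incoming side with $u$ and $v$ exchanged.*

*Proof.* Consider any solution satisfying (9). Then $X'(v)\le1-K(v)$, so $\operatorname{Im}Z(v)\le-v^{3/2}/2$. If $|Z(s)|\le R$ for some $s\ge v\ge S_R$, Lemma 1(a) gives $|Z(v)|\le R+2C_R/v$. Therefore $\inf_{s\ge v}|Z|\to\infty$ uniformly as $v\to\infty$, and in particular $R_+\to\infty$. We take $v_0$ so large that $|Z|>1$ on $[v,\infty)$.

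Choose $\arg Z$ continuously, with $\arg Z(v)\in(-\pi,0)$, and set $\Phi_+=\lim_{s\to\infty}(\psi+\arg Z)$. By locally uniform convergence, $R_+$, $\Phi_+$ and $\sup_{s\ge v}|X|$ are continuous in the data (9) and the parameters. For bounded $v$ these range over a compact set, which gives the upper bounds.

It remains to bound $\Phi_+$ from below. Take solutions with $z=0$ at times tending to infinity, and pass to a limit along a subsequence. By Lemma 1(a), we obtain a solution $X_0$ on $[v_0,\infty)$ with $|Z_0|\le C/s$. In particular, $X_0'=O(s^{-1/2})$. The difference $Y=X-X_0$ solves

$$Y''+YY'+X_0Y'+(K+X_0')Y=0 .$$

We make a nonlocal substitution of the kind used in [17], namely $U=Y\exp\int(Y/3+X_0/2)$. It gives

$$U''+\Big[K+\tfrac12X_0'-\big(\tfrac13Y+\tfrac12X_0\big)^2\Big]U=0 .$$

The bracket is at most $K+C_2s^{-1/2}$.

Let $\varphi'=\Omega+C_2s^{-3/2}$. The function $(\varphi')^{-1/2}\sin\varphi$ solves an equation of the same form, with coefficient $\varphi'^2+O(s^{-2})\ge K+C_2s^{-1/2}$. By Sturm comparison, $Y$ has at most $(\psi(s)-\psi(v))/\pi+C$ zeros in $[v,s]$.

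Every change of $\arg(Z-Z_0)$ by $\pi$ requires a zero of $Y$. Since $|Z_0|<1<|Z|$, the arguments of $Z$ and $Z-Z_0$ stay within $\pi/2$ of each other. Hence $\Phi_+\ge\psi(v)-C$.

Finally, the reflection sends $z(s)$ to $-\overline{z(-s)}$, which gives the incoming statements. ∎

*Proof of Theorem 1.* By Lemma 4, after increasing $v_0$, there are finite nondecreasing functions with $1\le\underline h(v)\le v\le\overline h(v)$ and $\underline h\to\infty$ such that

$$\underline h(v)\le R_+,\Phi_+\le\overline h(v),\qquad \underline h(u)\le R_-,\Phi_-\le\overline h(u).\tag{10}$$

We choose them so that (10) holds with a margin of 1. By (6), $\rho\in[e^{-\pi D},1]$.

*Choice of levels.* Let $\mathcal A(\Theta)$ be the set of $(v,u)\in[v_0,\infty)^2$ for which some numbers obeying (10), and some $\rho\in[e^{-\pi D},1]$, satisfy

$$\rho R_+=R_-,\qquad |\Phi_++\Phi_--\Theta|\le\pi .$$

The second condition makes $\mathcal A(\Theta)$ bounded and forces $\max(u,v)\to\infty$ on it as $\Theta\to\infty$. The first then forces $\min(u,v)\to\infty$.

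We can therefore choose large numbers $\Theta_1<\Theta_2<\cdots$ and intervals $J_k=[v_k^-,v_k^+]\subset(v_0,\infty)$ such that $\mathcal A(\Theta_k)$ lies in the interior of $J_k^2$. Each $v_{k+1}^-$ can be made as large as we wish in terms of $v_k^+$. In particular, we require $\underline h(v_{k+1}^-)>\overline h(v_k^+)$. None of these choices depends on $\varepsilon$.

*Passage to the full equation.* At pulse $j$, solve (2) with the initial values of $X$ and $X'$ that define $X_{u,v}$, for $u,v\in[v_0,v_\ell^+]$. Use continuous dependence on $[-S,S]$ and Lemma 1 outside it, taking first $S$ large and then $\varepsilon$ small. Since $b,c=O(\varepsilon)$, the solution exists on the whole window, and at its ends

$$z\Big(\frac{\pi}{2\varepsilon}\Big)=\rho^{1/2}R^j_+e^{i\Phi^j_+},\qquad z\Big(-\frac{\pi}{2\varepsilon}\Big)=-\rho^{-1/2}R^j_-e^{-i\Phi^j_-}.$$

Here $R^j_\pm,\Phi^j_\pm$ are continuous in $(u,v)$ and uniformly $o(1)$-close to the functions of Lemma 4 with $g=f_j$. They therefore satisfy (10) for small $\varepsilon$.

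Pick $\Theta_k'\in\theta+\pi+2\pi\mathbb Z$ with $|\Theta_k'-\Theta_k|\le\pi$. The pieces with parameters $(u_j,v_j)$ join into one solution of (2) if, for all $j$,

$$\begin{aligned}\rho R^j_+(u_j,v_j)-R^{j+1}_-(u_{j+1},v_{j+1})&=0,\\ \Phi^j_+(u_j,v_j)+\Phi^{j+1}_-(u_{j+1},v_{j+1})&=\Theta'_{e_j}.\end{aligned}\tag{11}$$

*Solution of (11).* First take $|j|\le j_0$, with unknowns $(v_j,u_{j+1})\in J_{e_j}^2$, and fix $u_{-j_0}$ and $v_{j_0+1}$ in $J_1$. Deform $R^j_+,\Phi^j_+$ linearly into $v_j$, and $R^{j+1}_-,\Phi^{j+1}_-$ into $u_{j+1}$.

The bounds (10) hold throughout the deformation. Every zero thus has $(v_j,u_{j+1})\in\mathcal A(\Theta_{e_j})$, so no zero lies on the boundary of the box. The final system is

$$\rho v_j=u_{j+1},\qquad v_j+u_{j+1}=\Theta'_{e_j}.$$

It has a single, nondegenerate solution. Its coordinates exceed $v_0$ because $\Theta_1$ is large, so it lies in the sets $\mathcal A(\Theta_{e_j})$ and hence inside the box. The Brouwer degree is therefore $\pm1$, and the finite system has a solution. A diagonal limit as $j_0\to\infty$ solves (11) for all $j$.

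*Sizes.* Let $k=\max(e_{j-1},e_j)$. By Lemma 2 and the reflection, $X$ takes values $A+O(1)$ and $-A+O(1)$ in window $j$, where $A\ge\frac34G(v_k^-)$. By Lemmas 1, 2 and 4, $|X|$ is bounded there in terms of $v_k^+$. Since $|\lambda|\asymp\sqrt{\omega_1}$, this gives (7). The constants are ordered as stated if the $v_k^-$ grow fast enough.

*Coding.* Let $n$ be an integer. The sequences $(e_j,u_j,v_j)$ solving (11) form a compact set, invariant under the shift by $n$. Their states at $t=0$ form a compact invariant set of the period map. In the middle of gap $j$, $\rho^{-1/2}|Z|$ lies in $[\underline h(v_{e_j}^-),\overline h(v_{e_j}^+)]$. These intervals are disjoint, so $e_j$ is a continuous function of the state. This is the required factor map. ∎

*Proof of the Corollary.* Choose $k$ with $m_k>2(N+1)M_1$, and $p>0$ with $2pM_k^2\le M_1^2$. Give each gap, independently, the symbol $k$ with probability $p$ and the symbol 1 otherwise. This Bernoulli measure has an ergodic lift to the compact invariant set. The lift has positive entropy, and hence a positive Lyapunov exponent by Ruelle's inequality [18].

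A fraction at most $2p$ of the pulses has level $k$, so $\langle P^2\rangle\le2M_1^2\omega_1$. Therefore

$$\langle P\rangle+N\sigma\le\sqrt2\,(N+1)M_1\sqrt{\omega_1}<m_k\sqrt{\omega_1}.$$

The remaining claims follow from (7) and the independence of the symbols. ∎

Theorem 1 includes $F=0$, where the equilibrium stays at $x=0$ and has no peak. These bursts thus need only the near-vanishing of the stiffness and the quadratic damping.

## 4 Statistics of the extreme events

The invariant set of Theorem 1 need not attract. We now describe randomly chosen initial states, in the limit $(\varepsilon,a)\to0$ followed by $c\to\infty$. For fixed $\gamma$, the first limit means $F\asymp\omega_1^{5/4}$ and $\alpha=o(\omega_1^{1/4})$. The second means $\beta\ll\gamma$, because $b/c=\sqrt{2\mu}\,\beta/\gamma$. From now on $\lambda>0$, and we fix $\kappa,b,d\ge0$, $f\neq0$ and an integer $n$.

For $a=0$, Eq. (3) is Weber's equation with a constant force. The connection formulas [19, §12.14] give two unforced solutions that are in quadrature at both ends, and whose amplitudes $|z|$ are multiplied by $e^{r}$ and $e^{-r}$ across the pulse. Here

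$$\sinh r=e^{-\pi\kappa/2}.$$

Thus $z_-$ is an affine coordinate on the space of solutions, and

$$z_+=\mathcal S_g(z_-)=Lz_-+gz_*,\qquad |Le^{i\phi}|^2=\cosh2r+\sinh2r\cos2(\phi-\phi_L),\tag{12}$$

with a real-linear map $L$ and constants $z_*$, $\phi_L$.

We have $z_*\ne0$. Otherwise, for $g=1$, Lemma 1(a) would give a solution $X=O(|s|^{-3/2})$, which lies in $L^2$. Its Fourier transform would satisfy $\hat X''+(y^2-\kappa)\hat X=0$ for $y\ne0$. Nonzero solutions of this equation oscillate with amplitude $\asymp|y|^{-1/2}$ and are not square integrable on a half-line. So $X=0$, which contradicts $g=1$.

Let $\mathcal P_g(z)=-\inf_sX(s)$ for the solution with $z_-=z$. This function is convex, being a supremum of affine functions. For $z\ne0$, the solution takes negative values and tends to zero at both ends, so the supremum is positive and attained. By linearity,

$$\mathcal P_g(Re^{i\phi})=R\,\mathcal P_0(e^{i\phi})+O(|g|),\qquad \mathcal P_0(e^{i\phi})\asymp1 .\tag{13}$$

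Let $(X(0),X'(0))$ have a fixed probability density, and let $z_0$ be the corresponding incoming amplitude for $a=0$, $g=f$. With independent uniform angles $\phi_1,\phi_2,\dots$, define

$$R_{j+1}=|T(\mathcal S_{f_j}z_j)|,\qquad z_{j+1}=R_{j+1}e^{i\phi_{j+1}},\qquad Q_j=\mathcal P_{f_j}(z_j).\tag{14}$$

This Markov process does not depend on $c$.

**Theorem 2.** *For every $m$ and every bounded continuous function $\mathcal F$,*

$$\lim_{c\to\infty}\ \limsup_{(\varepsilon,a)\to0}\ \big|\mathbb E\,\mathcal F(P_1/\lambda,\dots,P_m/\lambda)-\mathbb E\,\mathcal F(Q_1,\dots,Q_m)\big|=0 .$$

*Proof.* Fix $c$. At distance at least $S$ from the pulses, $X=O(S^{-1/2})$. Lemma 1 and continuous dependence therefore give $P_j/\lambda-\mathcal P_{f_j}(z_j)\to0$, uniformly on compact sets of initial data, where now

$$z_{j+1}=e^{-i\theta}T(\mathcal S_{f_j}z_j).\tag{15}$$

It suffices to show that (15) converges in law to (14) along every sequence $(c,\theta)$ with $c\to\infty$. We prove the following claim by induction on $m$.

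*Let the curves $\Gamma_c:[0,2\pi]\to\mathbb C$ converge in $C^1$ to $\Gamma(\phi)=Re^{i(\phi+\phi_*)}$, with $R>0$, and let $\phi$ have a density. Then the orbit $(z_j,\dots,z_{j+m})$ of (15) from $\Gamma_c(\phi)$ converges in law to that of (14) from $\Gamma(\phi)$.*

The case $m=0$ is clear. For the induction step, (12) shows that $J=|\mathcal S_{f_j}\Gamma|^2$ is a trigonometric polynomial with a nonzero second harmonic. Outside a finite set we thus have $J>0$ and $y:=(\chi\circ J)'\ne0$. By approximation in $L^1$, we may assume that the density of $\phi$ is continuous and supported away from this set and the endpoints.

Replace $\phi$ by $\phi-\tau/(cy(\phi))$, where $\tau$ is independent and uniform on $[0,2\pi]$. This change of variable tends to the identity in $C^1$, so it alters the law by $o(1)$ in total variation.

Now fix $\phi$. The phase $-c\chi$ in (5) has a $\tau$-derivative tending uniformly to 1, while the other factors have $\tau$-derivatives $O(1/c)$. Up to a rotation depending on $c$, the curve $\tau\mapsto z_{j+1}$ therefore converges in $C^1$ to $|T(\mathcal S_{f_j}\Gamma(\phi))|e^{i\tau}$.

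Apply the induction hypothesis along subsequences on which the rotation converges. The limit law does not depend on the subsequence, because $\tau$ is uniform. Dominated convergence in $\phi$ proves the claim. Decomposing the density of $z_0$ over circles proves the theorem. ∎

**Theorem 3.** *Suppose that $b>0$ or $\rho\cosh r<1$. Then (14) converges to a unique $n$-periodic stationary regime. Let $H_*\le\infty$ be the upper end of the stationary law of $\max(Q_0,\dots,Q_{n-1})$.*

*After an initial transient, time splits into blocks whose lengths are independent and identically distributed with finite mean. As $H\uparrow H_*$, the blocks containing a depth $Q_j>H$ converge, after a linear rescaling of time, to a Poisson process. In particular, the intervals between extreme bursts become independent and exponential.*

The blocks do not depend on $H$. They group neighbouring exceedances into one burst.

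*Proof.* Write $R_n=\Psi(R_0)$ for the random map over one period, with uniform angles $\phi_0,\dots,\phi_{n-1}$.

*Drift.* If $b>0$, then $\Psi\le B^{-1/2}$. If $b=0$, then

$$|R_{j+1}-\Lambda_jR_j|\le|fz_*|,\qquad \Lambda_j=\rho|Le^{i\phi_j}|,\tag{16}$$

and (12) gives $\mathbb E\log\Lambda_j=\log(\rho\cosh r)<0$. In both cases there are $p>0$ and $\vartheta<1$ with

$$\mathbb E\,\Psi(R)^p\le\vartheta R^p+C.\tag{17}$$

*A common accessible state.* The function $\mathcal N(R,g)=\max_\phi|RLe^{i\phi}+gz_*|$ is convex, homogeneous and even in each variable. It satisfies $\mathcal N^2\ge e^{2r}R^2+|gz_*|^2$, with equality when $g=0$. Hence it increases with $R$, and $\mathcal N(R,g)/R=\mathcal N(1,g/R)$ is nonincreasing, strictly so if $g\ne0$.

Let $\bar\Psi$ be the maximum of $\Psi$ over the angles. By (5) and $f_0\ne0$, it is increasing, $\bar\Psi(0)>0$, and $\bar\Psi(R)/R$ is strictly decreasing. All its orbits therefore tend to one limit $R_*\in(0,\infty]$, uniformly on compact sets.

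If $R_*<\infty$, put $R^\circ=R_*$. If $R_*=\infty$, note that the states reachable from $R$ in $k$ periods form an interval. Its upper end tends to infinity, while by (17) its lower end eventually lies below a fixed $R^\circ>0$. In either case, given a compact set and a neighbourhood of $R^\circ$, the chain passes from the first to the second in any fixed large number of periods with probability bounded below.

*Minorization.* From any $R>0$, almost every choice of angles has $R_{n-1}>0$ and $\partial R_n/\partial\phi_{n-1}\ne0$, by (12). Fix such a choice. By the inverse function theorem, for all starting points near $R$, nearby angles alone give $R_n$ a law that dominates a fixed multiple of Lebesgue measure on a fixed interval.

Applied at $R^\circ$, this shows that compact sets are small. With (17), Harris' theorem [20, Ch. 15] gives positive recurrence and convergence to a unique stationary law.

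*Absence of atoms.* We have $R_1>0$ almost surely, so (12) shows that $z_j$ has a density for $j\ge2$. The supremum defining $\mathcal P_g(z)$ is attained by a nonconstant affine function when $z\ne0$. Thus $\nabla\mathcal P_g\ne0$ almost everywhere, and the $Q_j$ have no atoms. The stationary probability of exceeding $H$ in a period is therefore positive for $H<H_*$, and tends to zero as $H\uparrow H_*$.

*Regeneration.* Apply the minorization again, at a point of the stationary support and with angles for which $\max_{j<n}Q_j<H_*$. Split the chain in the standard way [20, Ch. 5], ending a block whenever the minorizing component is selected.

For $H$ near $H_*$, the last period of a block contains no exceedance. So the blocks after the first, marked with their exceedance times, are independent and identically distributed. The expected number of exceeding periods in a block equals its mean number of periods times the stationary probability above. Hence the probability $p_H$ that a block contains an exceedance is positive and tends to zero.

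The indices of these blocks, multiplied by $p_H$, converge to a Poisson process. The law of large numbers for the block lengths converts indices into times. ∎

## 5 Influence of linear damping

Define

$$\xi_1=\frac{\omega_1}{2\pi}\log\big(1+e^{-\pi\kappa}\big),\qquad \xi_c=\frac{\omega_1}{\pi}\operatorname{arsinh}e^{-\pi\kappa/2},\qquad \kappa=\frac{1-\mu}{\omega_1}\sqrt{\frac2\mu}.\tag{18}$$

Then $\xi>\xi_1$ means $\rho\cosh r<1$, and $\xi>\xi_c$ means $\rho e^r<1$. Between these values a cycle shrinks the amplitude on logarithmic average, but a run of favourable phases amplifies it.

**Theorem 4.** *In the stationary regime of (14), the following hold, with $C$ depending only on $\kappa$ and $d$.*

*(a) If $\xi>\xi_c$, then $H_*\le C|f|$ for every $b\ge0$.*

*(b) If $\xi<\xi_c$ and $b>0$, then $H_*\ge C^{-1}b^{-1/2}-C|f|$.*

*(c) If $\xi_1<\xi<\xi_c$ and $b=0$, then $\mathbb P(Q_j>H)\sim C_jH^{-\eta}$ as $H\to\infty$, with $C_j>0$. The exponent is the unique positive root of*

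$$\mathsf P_{\eta/2}\big(1+2e^{-\pi\kappa}\big)=e^{\pi\eta\xi/\omega_1},\tag{19}$$

*where $\mathsf P$ is the Legendre function. It increases from $0$ to $\infty$ as $\xi$ goes from $\xi_1$ to $\xi_c$.*

Above $\xi_c$, every pulse is thus bounded by a multiple of the force. Below $\xi_c$, only the cubic damping limits the largest bursts, however weak the force.

*Proof.* (a) For all angles, $R_{j+1}\le\rho e^rR_j+|fz_*|$. In the stationary regime, therefore, $R_j\le|fz_*|/(1-\rho e^r)$. Now use (13).

(b) The largest value of $R_{j+1}$ is at least $\rho e^rR_j/\sqrt{1+Be^{2r}R_j^2}$. The positive fixed point of this increasing map gives $R_*^2\ge(\rho^2-e^{-2r})/B$. The stationary support is closed and invariant under $\bar\Psi$, so it contains $R_*$. Use $B\le3b/2$ and (13).

(c) By (12) and Laplace's integral for the Legendre function,

$$\mathbb E|Le^{i\phi}|^p=\mathsf P_{p/2}(\cosh2r),\qquad \cosh2r=1+2e^{-\pi\kappa}.$$

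The $p$th root of this moment increases strictly from $\cosh r$ to $e^r$ as $p$ runs over $(0,\infty)$. This proves the assertions about (19), which is the equation $\mathbb E\Lambda_j^\eta=1$.

Let $\Lambda=\Lambda_0\cdots\Lambda_{n-1}$, and let $R$ have the stationary law, independently of $(\Psi,\Lambda)$. By (16), $\Psi(R)-\Lambda R$ is bounded. Inequality (17) then holds for every $p\in(0,\eta)$, so $\mathbb ER^p<\infty$ for these $p$. It follows that

$$\mathcal D(p)=\mathbb E\big[\Psi(R)^p-(\Lambda R)^p\big]$$

converges absolutely and is analytic for $0<\operatorname{Re}p<\eta+1$.

We use Goldie's implicit renewal theorem [15, Cor. 2.4] in the following form. Suppose that $\Psi(R)$ has the law of $R$, that $\Lambda>0$ is bounded with $\log\Lambda$ nonarithmetic and $\mathbb E\Lambda^\eta=1$, and that $\mathcal D(\eta)$ converges absolutely. Then

$$H^\eta\,\mathbb P(R>H)\longrightarrow\frac{\mathcal D(\eta)}{\eta\,\mathbb E[\Lambda^\eta\log\Lambda]}.$$

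All these hypotheses hold here.

To show that the limit is positive, we adapt the method of [16]. Suppose $\mathcal D(\eta)=0$. Stationarity gives $(1-\mathbb E\Lambda^p)\,\mathbb ER^p=\mathcal D(p)$ for $0<\operatorname{Re}p<\eta$, and the first factor has a simple zero at $\eta$. Thus $\mathbb ER^p$ continues analytically across $\eta$. By Landau's theorem, the Mellin transform of a positive measure is singular at its abscissa of convergence. Hence $\mathbb ER^p<\infty$ for some $p>\eta$.

For this $p$ we have $\mathbb E\Lambda^p>1$. So there are $\vartheta'>1$ and $y_0$ with $\mathbb E\Psi(y)^p\ge\vartheta'y^p$ for $y\ge y_0$. By Jensen's inequality, $V(y)=(y^p-y_0^p)_+$ satisfies $\mathbb EV(\Psi(y))\ge\vartheta'V(y)$ for all $y\ge0$. Stationarity now forces $\mathbb EV(R)=0$, so $R$ is bounded. This is impossible, because the support is invariant under $\bar\Psi$ and $\bar\Psi(y)\ge(\rho e^r)^ny$ with $\rho e^r>1$.

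Finally, (13) and (16) give, for $0\le j<n$,

$$Q_j=\mathcal P_0(e^{i\phi_j})\,\Lambda_0\cdots\Lambda_{j-1}\,R+O(1).$$

The factor multiplying $R$ is independent of $R$ and lies between positive constants. Conditioning on it gives the stated tail. ∎

For $\mu=0.99$, formula (18) gives $\xi_c\approx0.040$, $0.051$ and $0.074$ at $\omega_1=0.16$, $0.20$ and $0.28$. These frequencies span the range mapped in [7], where EE were reported to disappear for $\xi>0.065$. The values are of the right size with no fitted constant, although we have no error bound at those parameters.

Part (a) does not conflict with Theorem 1, whose solutions have $X$ of order $1/|a|$ and leave every bounded set as $a\to0$. For fixed $\alpha\ne0$, Theorem 1 shows that no damping of order $\omega_1$ removes all chaotic bursts from the phase space in the slow limit.

## 6 Conclusion

We have reduced the slowly driven Rayleigh–Liénard oscillator to scattering at the pulses and an explicit map between them. For every nonzero quadratic damping, this yields chaotic solutions with bursts of arbitrarily large relative size in prescribed cycles. For weak nonlinear damping, it yields a Markov process for the burst depths, the Poisson law for extreme bursts, the critical damping (18) and the tail exponent (19).

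Three questions remain open. We have not estimated how small $\omega_1$ must be. We have not proved that there is a chaotic attractor at fixed parameters: the set in Theorem 1 may be non-attracting, and Theorems 3 and 4 take the long-time limit after the limits of Theorem 2. Finally, the spikes constructed in Sect. 3 reach nearly equal heights in both directions, so the negative bias seen in [7] requires a separate analysis.
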